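\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, mathtools, tikz-cd, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introthm*}{Theorem}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cc}{\mathcal C}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Uu}{\mathcal U}
\newcommand{\Cat}{\textup{Cat}}
\newcommand{\CAT}{\textup{\textsc{Cat}}}
\newcommand{\PSH}{\textup{\textsc{PSh}}}
\newcommand{\incl}{\textup{incl}}
\newcommand{\INCL}{\textup{\textsc{incl}}}
\newcommand{\id}{\textup{id}}
\newcommand{\op}{\textup{op}}
\newcommand{\ev}{\textup{ev}}
\newcommand{\fgt}{\textup{fgt}}
\DeclareMathOperator{\PSh}{PSh}
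\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\renewcommand{\epsilon}{\varepsilon}

\title[$(\infty,2)$-naturality via terminal objects]{$(\infty,2)$-naturality of the Yoneda embedding\\ via terminal objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the Yoneda embedding is terminal among natural transformations $\Cc\to\PSh(\Cc)$, because every object of an $\infty$-category is the image of the terminal object of a slice. This gives a short proof of Lenz's theorem that the Yoneda embedding is $(\infty,2)$-natural for left Kan extension, in a unique way. The proof uses no rigidity result for the $\infty$-category of $\infty$-categories, and its only $(\infty,2)$-categorical step is one application of the Yoneda lemma.
\end{abstract}
\maketitle

\section*{Introduction}
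Left Kan extension makes the $\infty$-category $\PSh(\Cc)=\Fun(\Cc^\op,\Spc)$ a covariant functor of $\Cc$. For a single functor $f$, the Yoneda embeddings satisfy $f_!y\simeq yf$ \cite[Proposition~5.2.6.3]{HTT}. That they form a coherent natural transformation is a theorem of Haugseng--Hebestreit--Linskens--Nuiten \cite[Theorem~8.1]{HHLN}, of which Ramzi \cite{Ramzi} gave a second proof.

Ben-Moshe \cite{BM} took up the $(\infty,2)$-categorical version of this problem. He proved naturality for the $(\infty,2)$-functor given by free cocompletion, and asked about the one given by passing to left adjoints from restriction. Lenz \cite{Lenz} answered this by showing that the choice of enhancement does not matter. In this note we give a simpler proof of his result:

\begin{introthm*}[See Theorem~\ref{thm:main}]
Let $\mathbb P$ be any enhancement of $\PSh$ to an $(\infty,2)$-functor, for example the one defined by left Kan extension. Then the natural transformation $y$ has a contractible space of enhancements to an $(\infty,2)$-natural transformation with target $\mathbb P$.
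\end{introthm*}

Lenz's proof rests on a rigidity theorem. He computes the endomorphisms of the identity of $\Cat_\infty$ using complete Segal spaces, and deduces that this identity has a unique $(\infty,2)$-categorical enhancement. He then applies this to the subfunctor of representables in $\mathbb P$, which he constructs by $(\infty,2)$-categorical unstraightening. We replace all of these steps by a universal property of $y$, which is proved with ordinary cocartesian fibrations.

\subsection*{Strategy and outline}
The only property of the Yoneda embeddings that we use is that they preserve terminal objects. Any $X\in\Cc$ is the image of the terminal object of $\Cc_{/X}$, so a natural transformation $\Cc\to F(\Cc)$ is determined by what it does to terminal objects. If it sends them to terminal objects, it is therefore itself terminal. We make this precise in Section~\ref{sec:terminal}.

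In Section~\ref{sec:main} we deduce the theorem from the $(\infty,2)$-categorical Yoneda lemma. The use of that lemma in this context is due to Ben-Moshe, and it also enters Lenz's proof. Section~\ref{sec:complements} contains complements that are not needed for the theorem.

\subsection*{Conventions}
From now on, \emph{category} means $(\infty,1)$-category and \emph{2-category} means $(\infty,2)$-category. As in \cite{Lenz}, we write $\incl\colon\Cat\to\widehat{\Cat}$ for the inclusion of small into large categories, and $\INCL\colon\CAT\to\widehat{\CAT}$ for the corresponding 2-functor. The terminal category is $1=\{*\}$, and $\Cc^\simeq$ is the core of $\Cc$. We write $\Nat$ and $\Nat_2$ for the \emph{spaces} of natural and 2-natural transformations. The space of \emph{enhancements} of $\sigma$ is the fiber of $\fgt\colon\Nat_2\to\Nat$ over $\sigma$, and \emph{unique} means that the space of choices is contractible. We also cite results of \cite{HTT} for their duals.

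\section{Terminality of the Yoneda embedding}\label{sec:terminal}
Let $p\colon\Uu\to\Cat$ be the cocartesian fibration classified by $\incl$. Its objects are pairs $(\Cc,X)$ with $X\in\Cc$. A map $(\Dd,Y)\to(\Cc,X)$ consists of a functor $f\colon\Dd\to\Cc$ and a map $f(Y)\to X$, and it is cocartesian when the latter is invertible. More precisely, factoring maps into a cocartesian map followed by a map in a fiber gives the usual equivalence
\begin{equation}\label{eq:maps}
\Map_\Uu\big((\Dd,Y),(\Cc,X)\big)\simeq\Map(\Dd,\Cc)\times_{\Cc}\Cc_{/X},
\end{equation}
where the pullback is along evaluation at $Y$. Postcomposing with a cocartesian lift of $h\colon\Cc\to\Cc'$ corresponds to applying $h$ to each term on the right.

Let $i\colon\Tt\hookrightarrow\Uu$ be the full subcategory of pairs $(\Dd,T)$ with $T$ terminal in $\Dd$. The next lemma is a form of the classical comprehensive factorization \cite{SW}, applied to functors $1\to\Cc$.

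\begin{lemma}\label{lemma:slice}
The inclusion $i$ has a right adjoint $r$. The counit is the cocartesian map $\epsilon\colon(\Cc_{/X},\id_X)\to(\Cc,X)$ over the projection $\pi\colon\Cc_{/X}\to\Cc$.
\end{lemma}
\begin{proof}
By the objectwise criterion for adjoints \cite[Proposition~5.2.7.8]{HTT}, we must show that $\epsilon$ induces an equivalence on maps out of any $(\Dd,T)\in\Tt$. Since $\id_X$ is terminal in $\Cc_{/X}$, formula \eqref{eq:maps} identifies the induced map with
\[
\Map(\Dd,\Cc_{/X})\longrightarrow\Map(\Dd,\Cc)\times_\Cc\Cc_{/X},\qquad g\longmapsto(\pi g,g(T)).
\]
Its fibers are the spaces of diagonal fillers in squares
\[
\begin{tikzcd}
1\arrow[r]\arrow[d,"T"'] & \Cc_{/X}\arrow[d,"\pi"]\\
\Dd\arrow[r]\arrow[ur,dashed] & \Cc\rlap.
\end{tikzcd}
\]
These are contractible, as $\pi$ is a right fibration and the inclusion of a terminal object is cofinal \cite[Definition~4.1.1.1 and Theorem~4.1.3.1]{HTT}.
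\end{proof}

Now let $F\colon\Cat\to\widehat{\Cat}$ be any functor, classifying a cocartesian fibration $q\colon\Ee\to\Cat$. Let $\Nn\subset\Fun_{/\Cat}(\Uu,\Ee)$ be the full subcategory of functors that preserve cocartesian maps. By straightening, $\Nn^\simeq\simeq\Nat(\incl,F)$. We say that $\sigma\colon\incl\to F$ \emph{preserves terminal objects} if $\sigma_\Dd(T)$ is terminal in $F(\Dd)$ for all $(\Dd,T)\in\Tt$.

\begin{proposition}\label{prop:terminal}
If $\sigma$ preserves terminal objects, then it is terminal in $\Nn$.
\end{proposition}
\begin{proof}
Let $\rho\in\Nn$. Precomposition turns $i\dashv r$ into an adjunction $r^*\dashv i^*$, so restriction along $i$ factors as in the diagram
\[
\begin{tikzcd}
\Map(\rho,\sigma)\arrow[r,"(\rho\epsilon)^*"]\arrow[d,"q_*"'] & \Map(\rho ir,\sigma)\arrow[r,"\sim"]\arrow[d,"q_*"] & \Map(\rho i,\sigma i)\arrow[d,"q_*"]\\
\Map(p,p)\arrow[r,"(p\epsilon)^*"'] & \Map(pir,p)\arrow[r,"\sim"'] & \Map(pi,pi)
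\end{tikzcd}
\]
of mapping spaces in functor categories. By the lemma, the components of $\rho\epsilon$ are $q$-cocartesian, so $\rho\epsilon$ is cocartesian for $q_*\colon\Fun(\Uu,\Ee)\to\Fun(\Uu,\Cat)$ \cite[Proposition~3.1.2.1]{HTT}. Hence the left square is a pullback. Taking vertical fibers over the identities gives
\[
\Map_\Nn(\rho,\sigma)\simeq\Map_{\Fun_{/\Cat}(\Tt,\Ee)}(\rho i,\sigma i).
\]
By assumption, $\sigma i$ is a section of the cocartesian fibration $\Tt\times_{\Cat}\Ee\to\Tt$ that picks a terminal object in each fiber. Such a section is terminal among all sections \cite[Proposition~2.4.4.9]{HTT}, so the right hand side is contractible.
\end{proof}

\begin{corollary}\label{cor:unique}
Suppose that $\sigma$ preserves terminal objects. Then the subspace $N\subset\Nat(\incl,F)$ of all $\rho$ for which $\rho_1(*)$ is terminal in $F(1)$ is contractible.
\end{corollary}
\begin{proof}
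We have $\sigma\in N$. For any $\rho\in N$, naturality with respect to $T\colon1\to\Dd$ gives
\[
\rho_\Dd(T)\simeq F(T)(\rho_1(*))\simeq F(T)(\sigma_1(*))\simeq\sigma_\Dd(T),
\]
so $\rho$ preserves terminal objects as well. By the proposition, $N$ is therefore the space of terminal objects of $\Nn$.
\end{proof}

\section{2-naturality of the Yoneda embedding}\label{sec:main}
Let $\mathbb F\colon\CAT\to\widehat{\CAT}$ be a 2-functor with underlying functor $F$. Since $\INCL$ is corepresented by $1$, the 2-categorical Yoneda lemma (\cite[6.2.7]{Hinich}, in the form of \cite[Proposition~11]{BM}) says that the composite
\begin{equation}\label{eq:yoneda}
\Nat_2(\INCL,\mathbb F)\xrightarrow{\;\fgt\;}\Nat(\incl,F)\xrightarrow{\;\ev\;}F(1)^\simeq
\end{equation}
is an equivalence, where $\ev(\rho)=\rho_1(*)$.

\begin{proposition}\label{prop:lift}
If $\sigma\colon\incl\to F$ preserves terminal objects, then it has a unique enhancement to a 2-natural transformation $\INCL\to\mathbb F$.
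\end{proposition}
\begin{proof}
By Corollary~\ref{cor:unique}, $N$ is a contractible component of $\Nat(\incl,F)$ containing $\sigma$. The equivalence \eqref{eq:yoneda} identifies $\fgt^{-1}(N)$ with the space of terminal objects of $F(1)$, which is also contractible. Hence so is the fiber of $\fgt^{-1}(N)\to N$ over $\sigma$.
\end{proof}

We recall the 2-functor that Ben-Moshe's question is about.

\begin{construction}[{\cite[Construction~2.2]{Lenz}}]
Restriction makes $\Cc\mapsto\Fun(\Cc^\op,\Spc)$ a 2-functor $\CAT^{\textup{co}\,\op}\to\widehat{\CAT}$ that sends every functor to a right adjoint. Passing to left adjoints by means of \cite[Theorem~3.1.11]{mates} gives $\PSH^\textup{LKE}\colon\CAT\to\widehat{\CAT}$. Its underlying functor is $\PSh$, the target of the natural transformation $y\colon\incl\to\PSh$ of \cite[Theorem~8.1]{HHLN} whose components are the Yoneda embeddings.
\end{construction}

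\begin{theorem}\label{thm:main}
The Yoneda embedding $y\colon\incl\to\PSh$ is the unique natural transformation sending $*\in1$ to a terminal object of $\PSh(1)\simeq\Spc$. For every 2-functor $\mathbb P\colon\CAT\to\widehat{\CAT}$ enhancing $\PSh$, and in particular for $\mathbb P=\PSH^\textup{LKE}$, it has a unique enhancement to a 2-natural transformation $\INCL\to\mathbb P$.
\end{theorem}
\begin{proof}
If $T\in\Dd$ is terminal, then $y(T)=\Map_\Dd(-,T)$ is the terminal presheaf. Thus Corollary~\ref{cor:unique} and Proposition~\ref{prop:lift} apply to $y$.
\end{proof}

The two assertions are Theorems~1.5 and~2.3 of \cite{Lenz}, where each is deduced from rigidity of the identity functor. The first refines \cite[Corollary~2.6]{Ramzi}.

\section{Complements}\label{sec:complements}
In \cite[Proposition~2.1]{Lenz}, unique enhancements are obtained for all $\sigma\colon\incl\to F$ with fully faithful components. Our method shows that no hypothesis on $\sigma$ is necessary.

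\begin{proposition}
For every 2-functor $\mathbb F\colon\CAT\to\widehat{\CAT}$ with underlying functor $F$, the map $\fgt\colon\Nat_2(\INCL,\mathbb F)\to\Nat(\incl,F)$ is an equivalence.
\end{proposition}
\begin{proof}
By \eqref{eq:yoneda}, the fibers of $\ev$ are non-empty, and it suffices to show that they are contractible. As $1$ is terminal in $\Cat$, the fiber over $x\in F(1)$ is $\Nat(\incl,F_x)$, where $F_x(\Dd)=F(\Dd)\times_{F(1)}\{x\}$.

A terminal object $T\colon1\to\Dd$ is right adjoint to $\Dd\to1$, with invertible counit. Since $\mathbb F$ is a 2-functor, $F(T)$ is then a fully faithful right adjoint of $F(\Dd)\to F(1)$. So an object of $F_x(\Dd)$ is terminal as soon as its underlying object lies in the essential image of $F(T)$. By naturality, this applies to $\rho_\Dd(T)$ for every $\rho\colon\incl\to F_x$. All such $\rho$ are therefore terminal by Proposition~\ref{prop:terminal}, and so they form a contractible space.
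\end{proof}

\begin{remark}
The rigidity results of \cite{Lenz} now come out as consequences. Corollary~\ref{cor:unique} for $F=\incl$ says that $\id_{\Cat}$ has a contractible space of endomorphisms. Since equivalences preserve terminal objects, Proposition~\ref{prop:lift} shows that $\id_{\CAT}$ is initial in the groupoid of 2-functorial enhancements of $\id_{\Cat}$, which is thus contractible.
\end{remark}

\begin{remark}
Like Lenz's theorem, Theorem~\ref{thm:main} is a statement about the natural transformation $y$ of \cite{HHLN}. An argument of Ramzi \cite[proof of Theorem~2.2]{Ramzi} shows that its existence need not be assumed. Let $\tau\colon\INCL\to\mathbb P$ correspond under \eqref{eq:yoneda} to the terminal space, so that $\tau_\Cc(X)\simeq X_!(*)\simeq y_\Cc(X)$ for each object $X$. If $Q$ is a poset, then $\tau_Q$ factors as $y_Q$ after an endofunctor of $Q$ fixing all objects, whence $\tau_Q\simeq y_Q$. By a theorem of Barwick and Kan (see \cite[Tag~02MD]{Kerodon}), every $\Cc$ admits a localization $L\colon Q\to\Cc$ from a poset. Then
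\[
\tau_\Cc L\simeq L_!\tau_Q\simeq L_!y_Q\simeq y_\Cc L,
\]
and so $\tau_\Cc\simeq y_\Cc$, because restriction along $L$ is fully faithful.
\end{remark}

\begin{thebibliography}{HHLN23b}

\bibitem[BM24]{BM}
S.~Ben-Moshe, \emph{Uniqueness and $(\infty,2)$-naturality of Yoneda}, arXiv:2405.08799.

\bibitem[HHLN23a]{mates}
R.~Haugseng, F.~Hebestreit, S.~Linskens, and J.~Nuiten, \emph{Lax monoidal adjunctions, two-variable fibrations and the calculus of mates}, Proc. Lond. Math. Soc. \textbf{127} (2023), 889--957.

\bibitem[HHLN23b]{HHLN}
R.~Haugseng, F.~Hebestreit, S.~Linskens, and J.~Nuiten, \emph{Two-variable fibrations, factorisation systems and $\infty$-categories of spans}, Forum Math. Sigma \textbf{11} (2023), e111.

\bibitem[Hin20]{Hinich}
V.~Hinich, \emph{Yoneda lemma for enriched $\infty$-categories}, Adv. Math. \textbf{367} (2020), 107129.

\bibitem[Ker]{Kerodon}
J.~Lurie, \emph{Kerodon}, \url{https://kerodon.net}.

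\bibitem[Len25]{Lenz}
T.~Lenz, \emph{Revisiting $(\infty,2)$-naturality of the Yoneda embedding}, arXiv:2508.11526.

\bibitem[Lur09]{HTT}
J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud., vol.~170, Princeton University Press, 2009.

\bibitem[Ram23]{Ramzi}
M.~Ramzi, \emph{An elementary proof of the naturality of the Yoneda embedding}, Proc. Amer. Math. Soc. \textbf{151} (2023), 4163--4171.

\bibitem[SW73]{SW}
R.~Street and R.~F.~C.~Walters, \emph{The comprehensive factorization of a functor}, Bull. Amer. Math. Soc. \textbf{79} (1973), 936--941.

\end{thebibliography}
\end{document}
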